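\documentclass[twocolumn,aps,floatfix]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[T1]{fontenc}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Single-shot correspondence between dark solitons and the holes of the Lieb-Liniger model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The type II excitations of the Lieb-Liniger gas are holes among the Bethe rapidities, while the dark solitons of a classical field are eigenvalues of its Zakharov-Shabat problem. The thermal distributions of type II excitations and of solitons have been found numerically to agree. We prove that holes and eigenvalues agree state by state and in single shots. For every Bethe state, the Zakharov-Shabat discriminant of the field recorded in a heterodyne measurement has a mean whose zeros are exactly the holes, and its fluctuations obey a bound independent of the rapidities. At weak coupling $\gamma$ the two spectra, resolved on the scale of the inverse healing length, differ by $O(\sqrt\gamma)$ levels per healing length. This holds on arbitrarily long rings and at any temperature. For $N$ atoms with $\gamma^{-1/2}\ll N\ll\gamma^{-1}$, up to a logarithm, a single type II excitation produces exactly one isolated eigenvalue with probability close to one.
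\end{abstract}

\maketitle

How much of a classical nonlinear wave is contained in a many-body eigenstate? For bosons on a ring with contact repulsion the question can be made precise, because both the quantum model \cite{LiebI} and its classical limit, the Gross-Pitaevskii equation \cite{ZS}, are integrable. Besides phonons, the first has the type II excitations \cite{LiebII} and the second has dark solitons.

In this Letter we prove an inequality that ties the two together in every eigenstate, for any number of atoms and any length of the ring. We consider one measurement of the atomic field and apply to its outcome the spectral test by which inverse scattering theory recognizes solitons. The measured spectrum turns out to reproduce the holes of the state. The agreement of the thermal distributions follows, with an error bound, and so does a one-to-one matching for a single excitation.

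The link was first suggested by the dispersion relations \cite{Kulish,Ishikawa}. Karpiuk {\it et al.} found solitons in thermal classical fields \cite{Karpiuk12}. They then showed numerically that the mean number of solitons matches that of type II quasiparticles with Yang-Yang energies \cite{Karpiuk15,Yang}. Soliton profiles have been seen in simulated position measurements \cite{Syrwid} and in superpositions of hole states \cite{Sato,Shamailov,Sarvi}, for which a limit at fixed ring length, in healing lengths, was recently conjectured \cite{Kaneko}. Closest to our approach are Refs. \cite{DeLuca,DelVecchio,Bettelheim}, where the density of rapidities is identified with classical spectral data by a formal semiclassical limit. To our knowledge, none of these works bounds the error or proves a statement about single shots.

We begin with the quantum description, in units $\hbar=2m=1$. The Hamiltonian of $N$ atoms on a ring of length $L$ is $-\sum_j\partial_j^2+2c\sum_{i<j}\delta(x_i-x_j)$ with $c>0$. We write $\rho=N/L$, $\gamma=c/\rho$, and $s=2\sqrt{c\rho}$ for the mean-field speed of sound. The number $\ell=sL=2N\sqrt\gamma$ measures the ring in healing lengths. A normalized Bethe state $\Psi$ has rapidities $k_1<\dots<k_N$ at which the increasing function
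\begin{equation}
Z(k)=Lk+2\sum_{j=1}^N\arctan\frac{k-k_j}{c}
\end{equation}
takes values in $2\pi(\mathbb Z+\frac{N+1}{2})$. The other points at which it takes such values are the holes $h_j$. In the ground state they all lie outside $[k_1,k_N]$, and a type II excitation is a hole placed inside.

Let $\psi$ be the atomic field operator and $dB=\psi(y)dy$. The quantum monodromy matrix is the normally ordered solution of
\begin{equation}
dT(y,x)=\Big[-\frac{i\lambda}{2}\sigma_3\,dy+\sqrt c\,(\sigma_+dB^\dagger+\sigma_-dB)\Big]T(y,x)
\label{T}
\end{equation}
with $T(x,x)=1$. Normal ordering makes this a quantum It\^o equation \cite{HP}, with position in the role of time and with $dB\,dB^\dagger=dy$ as the only nonzero product of differentials. The entries of $T$ are bounded on each sector of fixed atom number. It is known \cite{Sklyanin,KBI} that $\Psi$ is an eigenvector of $\hat\tau(\lambda)=\tr T(L,0)$, and of $\hat\tau(\lambda)^\dagger=\hat\tau(\lambda^*)$, the former with the eigenvalue
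\begin{align}
\tau(\lambda)={}&e^{-i\lambda L/2}\prod_j\Big(1+\frac{ic}{\lambda-k_j}\Big)\nonumber\\
&+e^{i\lambda L/2}\prod_j\Big(1-\frac{ic}{\lambda-k_j}\Big).
\label{tau}
\end{align}
Throughout, $\lambda=k+i\eta$. For $\eta>0$ the second term is at most $e^{-\eta L}$ times the first in modulus, so all zeros of $\tau$ are real. Over a common denominator, the numerator of (\ref{tau}) has simple zeros precisely where $Z$ is quantized, and the denominator cancels those at the rapidities. The zeros of $\tau$ are therefore exactly the holes.

We now turn to the classical field. An ideal heterodyne measurement \cite{Yuen} combines $\psi$ with an auxiliary field $a$ in its vacuum and records
\begin{equation}
d\Phi=dB+dV^\dagger,\qquad dV=a(x)dx .
\end{equation}
These operators commute with each other and with their adjoints, so each shot yields a classical record. We write $\E$ for the average over shots in the state $\xi=\Psi\otimes|0\rangle$, and $\E_0$ for the average with both fields in the vacuum. In the latter case $\Phi$ is a complex Brownian motion with $|d\Phi|^2=dx$.

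The Fock space of the two fields is the space of square integrable functions of this Brownian motion, and vectors with $n$ quanta form the $n$th Wiener chaos \cite{Janson}. Thus $\E X=\E_0(|\xi|^2X)$, which is the Husimi distribution of $\Psi$. Nelson's inequality \cite{Nelson,Janson} states that a normalized element of the $N$th chaos obeys $\E_0|\xi|^4\le9^N$. With the Jensen and Cauchy-Schwarz inequalities it gives, for real $X$ and $p\ge2$,
\begin{equation}
\ln\E e^{X}\le\frac1p\big(2N\ln3+\ln\E_0e^{pX}\big).
\label{Nelson}
\end{equation}

To count solitons we insert the record into the Zakharov-Shabat problem,
\begin{equation}
dK=\Big[-\frac{i\lambda}{2}\sigma_3\,dx+\sqrt c\,(\sigma_+\circ d\Phi^\dagger+\sigma_-\circ d\Phi)\Big]K ,
\label{K}
\end{equation}
with $K(0)=1$. The circle denotes the Stratonovich integral, which results from averaging the record over pixels and letting their size tend to zero. We have $\det K=1$, and $e^{-cx/2}K$ solves the same equation in the It\^o sense. The discriminant of the shot is
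\begin{equation}
\Delta(\lambda)=e^{-cL/2}\tr K(L).
\end{equation}
It is almost surely entire and of exponential type, because $\E_0\tr KK^\dagger\le2e^{(|\eta|+2c)L}$. As a limit of discriminants of self-adjoint problems it has only real zeros $\nu_j$, which we call the eigenvalues.

For a smooth field there is one such zero in each spectral band. A uniform background at rest has the gap $(-s,s)$, and a dark soliton of velocity $v$ adds a level at $\lambda=v$ \cite{ZS}. Counting the $\nu_j$ inside the gap is thus the standard way of counting solitons by velocity, also used numerically \cite{Saha}. This is the sense in which we speak of solitons.

The two descriptions can now be compared. We shall prove that, for every Bethe state and all complex $\lambda$,
\begin{equation}
\E\,\Delta(\lambda)=\tau(\lambda).
\label{mean}
\end{equation}
This identity is a consequence of normal ordering. Our main result is that it survives in single shots. For $\eta\ge\max(20c,1/L)$,
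\begin{equation}
\E\cosh\Big(\frac12\ln\Big|\frac{\Delta(\lambda)}{\tau(\lambda)}\Big|\Big)\le\exp\big[C(\varepsilon^{2/3}+\varepsilon)\big],
\label{main}
\end{equation}
where
\begin{equation}
\varepsilon=cL+\frac{c^2N}{\eta^2}=N\gamma\Big(1+\frac{s^2}{4\eta^2}\Big).
\label{eps}
\end{equation}
Here and below $C$ denotes numerical constants, independent of $N$, $L$, $c$, $\lambda$ and the state. By Markov's inequality, the probability that $|\ln|\Delta/\tau||$ exceeds $2C(\varepsilon^{2/3}+\varepsilon)+b$ is at most $2e^{-b/2}$. By Jensen's inequality,
\begin{equation}
\E\,\big|\ln|\Delta/\tau|\big|\le C(\varepsilon^{1/3}+\varepsilon).
\label{L1}
\end{equation}

The idea of the proof is to replace the quantum field by the measured one gradually, from left to right, as in Lindeberg's replacement method. Let $\theta=1-\delta$ with $0\le\delta<1$, let $\Theta=\diag(1,\theta)$, and put
\begin{equation}
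M(x)=e^{-cx/2}K(x)\,\Theta\,T(L,x),\qquad W(x)=\tr M(x).
\end{equation}
The matrix $K(x)$ depends only on the record in $[0,x]$, so its entries commute with those of $T(L,x)$. Writing $T_{ij}$ for the entries of $T(L,0)$, we have at the two ends
\begin{align}
W(0)&=T_{11}+\theta T_{22},\nonumber\\
W(L)&=e^{-cL/2}[K_{11}(L)+\theta K_{22}(L)]\equiv\Delta_\theta .
\end{align}
In between, $W(x)$ is the normally ordered series for $\tr\Theta T(L,0)$ with $dB$ replaced by $dB+dV^\dagger$ on $[0,x]$. This series converges on vectors with finitely many quanta. Sorting its terms by the position of the last auxiliary differential gives
\begin{equation}
dW=\sqrt c\,(M_{21}\,dV+M_{12}\,dV^\dagger).
\label{dW}
\end{equation}
Only the auxiliary field drives this equation, and the coefficients commute with $dV(x)$ and $dV^\dagger(x)$. The right-hand side has zero mean in $\xi$, so the choice $\theta=1$ proves (\ref{mean}). For (\ref{main}) we take $\delta>0$, to be fixed later, and assume $\eta\ge\max(20c,1/L)$.

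Our first task is to bound the coefficients in (\ref{dW}) by $W$ itself. We use the indefinite form $J=\sigma_3$, as in the classical theory of Weyl discs and $J$-contractive matrices \cite{Potapov}. For a $2\times2$ matrix $X$ with operator entries, let $X^T$ exchange the indices only, and let $\bar X$ take the adjoint of each entry. Call $X$ expansive if $X^\dagger JX\ge J$ and the same holds for $X^T$, $\bar X$ and $\bar X^T$, on vectors with finitely many atoms. A product of two expansive matrices, one of them numerical, is expansive. The diagonal entries of the inequalities for $X$ and $X^T$ give
\begin{align}
X_{22}^\dagger X_{22}&\le X_{12}^\dagger X_{12}+1\le X_{11}^\dagger X_{11},\nonumber\\
X_{22}^\dagger X_{22}&\le X_{21}^\dagger X_{21}+1\le X_{11}^\dagger X_{11}.
\label{entries}
\end{align}
Hence $\|X_{ij}v\|\le\|X_{11}v\|$, and likewise $\|X_{ij}^\dagger v\|\le\|X_{11}^\dagger v\|$.

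The matrix $T(y,x)$ is expansive. Indeed, $\sigma_\pm$ anticommute with $J$, so the field terms cancel and (\ref{T}) gives
\begin{equation}
d(T^\dagger JT)=T^\dagger\diag(\eta,\eta+c)\,T\,dy .
\label{JT}
\end{equation}
The matrix $\bar T^T$, followed from $y$ down to $x$, obeys an equation of the form (\ref{T}) with $\lambda$ replaced by $-\lambda^*$. For $\bar T$ and $T^T$ the differentials $dB$ and $dB^\dagger$ are interchanged, and the diagonal matrix in (\ref{JT}) becomes $\diag(\eta-c,\eta)$. In all four cases it is positive.

The classical factor supplies a strict margin. Let $H=K\diag(1,-\theta^2)K^\dagger$, and put $t=H_{11}+H_{22}$, $z=H_{11}-H_{22}$, $w=2H_{21}$. Then $t^2=z^2+|w|^2-4\theta^2$, and in It\^o form
\begin{align}
dz&=\eta t\,dx,\nonumber\\
dt&=(\eta z+2ct)\,dx+\sqrt c\,(w\,d\Phi^\dagger+w^*d\Phi),
\label{tz}
\end{align}
with $t(0)=1-\theta^2$ and $z(0)=1+\theta^2$. While $t$ is positive, $z$ grows and $t^2\ge(1-\theta^2)^2$, so $t$ stays positive. From $z'\ge\eta\sqrt{z^2-4\theta^2}$ we get $z\ge2\theta\cosh(\delta+\eta x)$. Consequently
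\begin{equation}
u\equiv\frac{t}{z-2\theta}\ge1,\quad \frac{z}{z-2\theta}\le q\equiv1+\frac{2}{(\delta+\eta x)^2}.
\end{equation}

A numerical matrix acts as a M\"obius map on the ratio of the second to the first component of a vector. The matrix $K\Theta$ maps the unit disc onto the disc with center $w/(t+z)$ and radius $2\theta/(t+z)$. Since $t-|w|>(z^2-4\theta^2)/2t$, this disc lies strictly inside the circle of radius $r=1-1/(2u)$. So $\diag(1,1/r)K\Theta$ maps the closed unit disc into its interior. By centering the image, one writes such a matrix as a multiple of $U_1\diag(1,r')U_2$ with $U_i\in SU(1,1)$ and $0<r'<1$. Each of these factors is expansive.

It follows that $\diag(1,1/r)M$ is a multiple of an expansive matrix. Thus $\|M_{12}v\|\le\|M_{11}v\|$ and $\|M_{2j}v\|\le r\|M_{11}v\|$, whence $\|Wv\|\ge(1-r)\|M_{11}v\|$. Treating the adjoints in the same way, we obtain
\begin{equation}
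\|M_{ij}v\|\le2u\|Wv\|,\qquad\|M_{ij}^\dagger v\|\le2u\|W^\dagger v\|.
\label{green}
\end{equation}
This holds for each record on $[0,x]$ and each state $v$ with finitely many atoms in $(x,L]$.

The second task is to show that $u$ is rarely large. By (\ref{tz}),
\begin{equation}
du=\Big(\frac{\eta z}{z-2\theta}+2cu-\eta u^2\Big)dx+d\mu ,
\end{equation}
where, in the vacuum, $\mu$ is a real martingale with $(d\mu)^2\le2cu^2dx$. Let $\alpha=\eta/4c$ and let $0\le\chi(x)\le1$ be a smooth weight. The exponential of $\alpha\int\chi\,d\mu-\frac12\alpha^2\int\chi^2(d\mu)^2$ has vacuum average at most one. Using $2cu\le\eta u^2/4$ we find
\begin{align}
\ln\E_0\exp\Big\{\alpha\chi(L)u(L)+\alpha\int_0^L\Big(\frac\eta2\chi u^2-\chi'u\Big)dx\Big\}\nonumber\\
\le\alpha\chi(0)u(0)+\alpha\eta\int_0^L\chi q\,dx .
\label{super}
\end{align}
Introduce
\begin{equation}
F(x)=12c\int_0^xu^2dy,\qquad\Lambda=\eta L+\frac{cN}{\eta}\ge1 ,
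\end{equation}
so that $\varepsilon=c\Lambda/\eta$. We abbreviate $F(L)$ to $F$.

For $\chi=1$, since $u(0)\le2/\delta$, Eq.~(\ref{super}) gives $\ln\E_0e^{pF}\le\alpha(\eta L+4/\delta)$ with $p=\eta^2/96c^2>4$. For $\chi=(x/L)^2$ we use $\chi'u\le\eta\chi u^2/2+2/(\eta L^2)$ and get $\ln\E_0e^{\alpha u(L)}\le5\alpha\eta L$. Equation (\ref{Nelson}), with exponents $p$ and $\alpha\Lambda$ respectively, transfers these bounds to the state $\Psi$:
\begin{equation}
\ln\E e^{F}\le C\Big(\varepsilon+\frac{c}{\eta\delta}\Big),\qquad\ln\E e^{u(L)/\Lambda}\le9 .
\label{Fbound}
\end{equation}
The second bound does not depend on $\delta$.

We can now carry the comparison along the ring. The vector $W(x)\xi$ has no auxiliary quanta beyond $x$, and $d(W\xi)=\sqrt c\,M_{12}\xi\,dV^\dagger$. The derivative of $\|e^{-F(x)/2}W\xi\|^2$ is therefore
\begin{equation}
c\|e^{-F(x)/2}M_{12}\xi\|^2-12c\|ue^{-F(x)/2}W\xi\|^2 ,
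\end{equation}
which is not positive by (\ref{green}). Hence
\begin{equation}
\E\big(e^{-F}|\Delta_\theta|^2\big)\le\|W(0)\Psi\|^2 .
\label{upper}
\end{equation}

The opposite bound is obtained by duality. Take any vector $\phi$ with finitely many quanta of the two fields, and let $\phi(x)$ be its projection onto the auxiliary vacuum in $(x,L]$. Then $d\phi(x)=\phi_1dV^\dagger$, where $\phi_1$ is the same projection of $a(x)\phi$. For $\zeta=W^\dagger\phi(x)$ the It\^o rule gives
\begin{align}
d\zeta&=\zeta_1\,dV^\dagger+\sqrt c\,M_{12}^\dagger\phi_1\,dx,\nonumber\\
\zeta_1&=W^\dagger\phi_1+\sqrt c\,M_{21}^\dagger\phi(x).
\end{align}
At a fixed record on $[0,x]$, Eq.~(\ref{green}) yields $\|M_{12}^\dagger\phi_1\|\le2u(\|\zeta_1\|+2\sqrt c\,u\|\zeta\|)$. With norms still taken at a fixed record,
\begin{align}
&\frac{d}{dx}\E_0\,e^{F(x)}\|\zeta\|^2\nonumber\\
&\ =\E_0\,e^{F(x)}\big[\|\zeta_1\|^2+2\sqrt c\,{\rm Re}\langle\zeta|M_{12}^\dagger\phi_1\rangle+12cu^2\|\zeta\|^2\big]\nonumber\\
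&\ \ge\E_0\,e^{F(x)}\big(\|\zeta_1\|-2\sqrt c\,u\|\zeta\|\big)^2\ge0 .
\end{align}
The unbounded weight is legitimate, because $\E_0e^{4F}<\infty$ and the other factors have moments of all orders. Thus $\|W(0)^\dagger\phi(0)\|\le\|e^{F/2}\Delta_\theta\phi\|$. We show below that $W(0)$ is invertible on the $N$-atom sector. Since $\langle\phi|\xi\rangle=\langle\phi(0)|\Psi\rangle$,
\begin{equation}
|\langle\phi|\xi\rangle|\le\|W(0)^{-1}\Psi\|\;\|e^{F/2}\Delta_\theta\phi\| .
\end{equation}
Finite sums of chaoses are dense in $L^4$ of the Wiener measure, and $e^{F/2}\Delta_\theta$ belongs to $L^4$. The inequality therefore extends to all $\phi$ in $L^4$. Choosing $\phi=e^{-F}\xi/(|\Delta_\theta|^2+\beta)$ and letting $\beta\downarrow0$, we arrive at
\begin{equation}
\E\big(e^{-F}|\Delta_\theta|^{-2}\big)\le\|W(0)^{-1}\Psi\|^2 .
\label{lower}
\end{equation}

It remains to remove $\delta$ at both ends. At the quantum end let $(v_1,v_2)$ be the first column of $T(y,0)$, and put $D=v_1^\dagger v_1-v_2^\dagger v_2$. By (\ref{JT}), $dD=[\eta D+(2\eta+c)v_2^\dagger v_2]dy$, so $D\ge e^{\eta y}$. For $P=v_1D^{-1}v_1^\dagger$ and $G=v_2D^{-1}v_1^\dagger$ one finds
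\begin{equation}
dP=-(2\eta+c)G^\dagger G\,dy+\sqrt c\,(G\,dB^\dagger+G^\dagger dB).
\end{equation}
In a normalized $N$-atom state $f$, completing the square gives
\begin{equation}
\langle f|P(L)|f\rangle\le1+\frac{c}{2\eta+c}\int_0^L\|\psi(y)f\|^2dy\le\Lambda .
\end{equation}
Equivalently, $T_{11}^\dagger T_{11}\le\Lambda D(L)$ on this sector. By (\ref{entries}) and $D(L)\ge2$,
\begin{equation}
T_{11}^\dagger T_{11}-T_{22}^\dagger T_{22}\ge D(L)-1\ge\frac{T_{11}^\dagger T_{11}}{2\Lambda}.
\end{equation}
Hence $\|\hat\tau f\|\ge\|T_{11}f\|/4\Lambda$, while $\|T_{11}f\|$ dominates both $\|f\|$ and $\|T_{22}f\|$. The same argument for $\bar T^T$ gives these bounds for the adjoints. So $\hat\tau$ is invertible on the sector, and $T_{22}\hat\tau^{-1}$ and $\hat\tau^{-1}T_{22}$ have norms at most $4\Lambda$.

We now fix
\begin{equation}
\delta=\frac{\kappa}{4\Lambda},\qquad\kappa=\min\Big(\frac12,\varepsilon^{1/3}\Big).
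\end{equation}
The operators $R_1=\delta T_{22}\hat\tau^{-1}$ and $R_2=\delta\hat\tau^{-1}T_{22}$ have norms at most $\kappa$. Therefore $W(0)=\hat\tau(1-R_2)$ is invertible, and
\begin{equation}
W(0)\Psi=\tau(1-R_1)\Psi,\quad W(0)^{-1}\Psi=\frac1\tau(1-R_2)^{-1}\Psi .
\end{equation}
Since $\Psi$ is an eigenvector of both $\hat\tau$ and $\hat\tau^\dagger$, the operators $R_1$ and $R_2$ have the same mean in $\Psi$. The first-order terms then cancel in the sum
\begin{equation}
\|(1-R_1)\Psi\|^2+\|(1-R_2)^{-1}\Psi\|^2\le2+9\kappa^2 .
\end{equation}
With $Y_\theta=\ln|\Delta_\theta/\tau|$, Eqs. (\ref{upper}) and (\ref{lower}) give $\E(e^{-F}\cosh2Y_\theta)\le1+5\kappa^2$. We apply the Cauchy-Schwarz inequality and (\ref{Fbound}), in which $c/(\eta\delta)=4\varepsilon/\kappa$, and obtain
\begin{equation}
\E\cosh Y_\theta\le\exp\big[C(\varepsilon^{2/3}+\varepsilon)\big].
\label{Ytheta}
\end{equation}

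At the classical end let $\omega=K_{22}(L)/K_{11}(L)$. The argument leading to (\ref{green}) shows, for every value of $\theta<1$, that $\theta|\omega|\le1-1/[2u(L)]$. We let that value tend to one in the second bound of (\ref{Fbound}). By Fatou's lemma, $g=1/[2\Lambda(1-|\omega|)]$ satisfies $\E e^g\le e^9$. Returning to our choice of $\delta$, and with $Y=\ln|\Delta/\tau|$, we have
\begin{equation}
|Y-Y_\theta|=\Big|\ln\Big|\frac{1+\omega}{1+\theta\omega}\Big|\Big|\le\frac{\delta}{1-|\omega|}=\frac{\kappa g}{2}.
\end{equation}
Hence $\E\cosh(Y-Y_\theta)\le1+e^9\kappa^2$. Finally, $\cosh^2(Y/2)\le\cosh Y_\theta\cosh(Y-Y_\theta)$. One more use of the Cauchy-Schwarz inequality, together with (\ref{Ytheta}), completes the proof of (\ref{main}).

Let us translate this result into numbers of solitons, taking $\eta\ge\max(40c,2/L)$. The function $Y$ is harmonic in the upper half plane. Its gradient at $\lambda$ is at most $4/\eta$ times the average of $|Y|$ over the circle of radius $\eta/2$ around $\lambda$. By (\ref{L1}),
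\begin{equation}
\E\Big|\frac{\Delta'}{\Delta}-\frac{\tau'}{\tau}\Big|\le\frac C\eta(\varepsilon^{1/3}+\varepsilon).
\end{equation}
Let $f$ be an entire function, real on the real axis, with Gaussian decay in horizontal strips. Hadamard's factorization gives $\sum_jf(\nu_j)=-\pi^{-1}{\rm Im}\int f\,(\Delta'/\Delta)\,dk$ along the line $\lambda=k+i\eta$, and similarly for the holes. Therefore
\begin{align}
&\E\Big|\sum_jf(\nu_j)-\sum_jf(h_j)\Big|\nonumber\\
&\qquad\le\frac C\eta(\varepsilon^{1/3}+\varepsilon)\int|f(k+i\eta)|\,dk .
\label{smooth}
\end{align}

For a sharp window $I=[k_-,k_+]$, take for $f$ its indicator convolved with $e^{-k^2/\eta^2}/(\eta\sqrt\pi)$. This differs from the indicator by at most $f_0/2$, where $f_0(k)=\sum_\pm e^{-(k-k_\pm)^2/\eta^2}$. Applying (\ref{smooth}) to $f$ and to $f_0$, we find for the numbers $n_\nu$ of eigenvalues and $n_h$ of holes in $I$
\begin{equation}
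\E|n_\nu-n_h|\le C\Big(1+\frac{|I|}{\eta}\Big)(\varepsilon^{1/3}+\varepsilon)+\sum_jf_0(h_j).
\label{sharp}
\end{equation}

Consider first a single type II excitation of momentum $2\pi n/L$. It has one hole $h$ inside $[k_1,k_N]$, with $n$ rapidities above it and $N-n$ below. Suppose that both numbers are at least $bN$ for some fixed $b>0$, and that $\ell\ge1$. To use (\ref{sharp}) we need to know that this hole is isolated. From (\ref{tau}), for $y>0$,
\begin{align}
&\sum_j\ln\Big|1+\frac{ic}{k+iy-k_j}\Big|+\ln(1-e^{-yL})\nonumber\\
&\qquad\le\ln|\tau(k+iy)|-\frac{yL}{2}\le\frac{s^2L}{4y}+\ln2 ,
\label{taubound}
\end{align}
and every term of the sum is positive. Also, $|\tau(k+iy)|$ grows with $y$ because the zeros are real. Between $y=s$ and $y=2s$, each hole within $s$ of $k$ multiplies $|\tau|^2$ by at least $5/2$. There are thus at most $C\ell$ such holes.

For $\max(c,1/L)\le y\le s$, each rapidity within $y$ of $k$ contributes at least $c/4y$ to the sum in (\ref{taubound}). Comparison with the upper bound at $y=s$ shows that the sum is at most $2\ell$. Hence there are at most $32Ny/s$ such rapidities. For large $\ell$ and small $\gamma$ we may take $y=bs/40$. The rapidities on either side of $h$ then span more than $bs/20$, and all other holes are farther than this from $h$.

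Now fix $0<d\le b/40$, and choose $I=[h-ds,h+ds]$ and $\eta=ds/\sqrt{2\ln\ell}$. Every hole is at least $ds$ away from the ends of $I$, so the last term of (\ref{sharp}) is at most $C/\ell$. The conditions on $\eta$ and $y$ hold when $\ell$ is large and $N\gamma\le1$, since $\sqrt\gamma=2N\gamma/\ell$. For $\ell\ge2$ we conclude that
\begin{equation}
{\rm Prob}(n_\nu\ne1)\le C_d\Big[\big(N\gamma\ln^{5/2}\ell\big)^{1/3}+\frac1\ell\Big],
\label{one}
\end{equation}
where $C_d$ depends only on $d$. The probability tends to zero whenever
\begin{equation}
\gamma^{-1/2}\ll N\ll\gamma^{-1}/\ln^{5/2}(1/\gamma).
\end{equation}
In this range the ring contains an unbounded number of healing lengths. Almost every shot shows exactly one eigenvalue within $bs/40$ of $h$. Since $d$ is arbitrary, its distance from $h$ is $o(s)$. This is the spectral signature of one dark soliton. The argument applies equally to any hole of a multi-hole state that has $bN$ consecutive rapidities on each side.

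Consider next thermal equilibrium, or any other ensemble diagonal in the Bethe states. The rapidities can be measured first without changing the ensemble, and the field afterwards. The right-hand side of (\ref{smooth}) does not depend on the state, so the bound holds for the joint outcomes. It therefore controls the whole counting distribution as well as its mean. Being concave in $N$, it also holds in the grand canonical ensemble with $N$ replaced by its average.

Let $L\to\infty$ at fixed $\rho$ and $c$. The thermal holes then have the Yang-Yang density $\rho_h(k)$ \cite{Yang,Dorlas}, and for every $\eta\ge40c$ we obtain
\begin{align}
&\limsup_{L\to\infty}\Big|\frac1L\E\sum_jf(\nu_j)-\int f\rho_h\,dk\Big|\nonumber\\
&\qquad\le C\,s\sqrt\gamma\,\Big(1+\frac{s^2}{4\eta^2}\Big)\frac1\eta\int|f(k+i\eta)|\,dk .
\label{thermal}
\end{align}
For a smooth window of width comparable to $s$, the error is $O(\sqrt\gamma)$ solitons per healing length, uniformly in temperature. The resolution can be improved as $\gamma\to0$. Indeed, for a Gaussian-smoothed window of width at most $s$, the error per healing length vanishes as long as $\eta\gg s\gamma^{1/6}$.

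Equation (\ref{thermal}) is a rigorous form of the agreement reported in Ref. \cite{Karpiuk15}. It needs neither well separated solitons nor an ideal gas of quasiparticles. The classical field approximation is not needed either, since the field is sampled from the quantum state itself. The bounds do have limits. We have not optimized the constants or the exponent $1/3$, and they give no useful numbers at the value $\gamma=0.02$ of Ref. \cite{Karpiuk15}. The error in (\ref{thermal}) is absolute, so it does not resolve the exponentially rare deep solitons of a very cold gas. We also make no claim about the shape of the density notch.

In summary, we have compared the holes of an arbitrary Bethe state with the Zakharov-Shabat spectrum of the field measured in that state. The holes are exactly the zeros of the mean discriminant, and a single shot deviates from this mean by an amount controlled only by $N\gamma$ and the spectral resolution. At weak coupling the thermal distributions of holes and of solitons therefore agree in the thermodynamic limit, with an explicit order of error. On long rings with $N\gamma$ small, one type II excitation appears as one dark soliton in almost every shot.

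\end{document}
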